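\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\grundy}{\textsc{Grundy Coloring}}
\newcommand{\cover}{\textsc{Color Cover}}
\newcommand{\tw}{\mathrm{tw}}
\newcommand{\pw}{\mathrm{pw}}
\newcommand{\cp}{\mathrm{cap}}

\title{A Simpler Proof that Grundy Distinguishes\\ Treewidth from Pathwidth}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Treewidth is a more general parameter than pathwidth, yet natural problems
rarely tell the two apart. Belmonte, Kim, Lampis, Mitsou, and Otachi found one
that does: \grundy, which asks how many colors First-Fit can be made to use on
a graph, is FPT for pathwidth and W[1]-hard for treewidth. The difficult half
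of their theorem is the hardness.

We give a short, self-contained proof of this hardness. A formula is written as
a list of sets, four per clause, each of which must contain every color. The
sets become the vertices of one binomial tree, and their elements become the
roots of gadgets of a single kind. Correctness follows by counting, and the
treewidth bound follows from outerplanarity. A small variation shows that,
under the ETH, the known running times $n^{O(\tw^2)}$ and
$2^{O(\pw^2)}n^{O(1)}$ are optimal up to the constants in the exponents. This
answers two questions of Belmonte et al.
\end{abstract}

\noindent\textbf{Key words.} Grundy Coloring, Treewidth, Pathwidth,
W[1]-hardness, Exponential Time Hypothesis

\section{Introduction}

When one graph width is more general than another, we expect some problems to
be tractable for the narrower parameter and hard for the wider one. For
pathwidth and treewidth, a natural example was found only in 2020, by Belmonte,
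Kim, Lampis, Mitsou, and Otachi \cite{BKLMO}. Their main theorem says that
\grundy\ is W[1]-hard parameterized by treewidth, although it is FPT
parameterized by pathwidth. The purpose of this paper is to give a simpler
proof of that theorem.

\subparagraph*{Grundy Coloring}
First-Fit scans the vertices of a graph $G$ and gives each one the least color
that is absent from its neighborhood. The largest number of colors it uses,
over all scanning orders, is the Grundy number $\Gamma(G)$. An algorithm of
Telle and Proskurowski \cite{TP} computes it in time
$2^{O(\tw\cdot\Gamma)}n^{O(1)}$, which is $n^{O(\tw^2)}$ because
$\Gamma=O(\tw\log n)$. Dujmovi\'c, Joret, and Wood \cite{DJW} proved that
$\Gamma\le 8(\pw+1)$, and Belmonte et al.\ noticed that the same algorithm is
therefore FPT for pathwidth.

The work in the separation thus lies in the lower bound, and the proof in
\cite{BKLMO} is the only earlier one we know. It reduces from
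\textsc{Multi-Colored Clique} using vertex selection gadgets, propagators, edge
selection gadgets with checkers, and edge validators. These gadgets are
adjacent, so one has to control how they raise each other's colors. A searching
game then bounds the pathwidth of a core of the graph. Finally, a recursive
``tree-filling'' enforces target colors, and an induction shows that it turns
pathwidth $w$ into treewidth at most $4w+5$. The resulting treewidth bound is
quadratic in the size of the clique.

\subparagraph*{Our results}
The first item below is our main contribution.
\begin{enumerate}
\item We prove W[1]-hardness for treewidth by a polynomial-time reduction that
maps $k$-\textsc{Clique} to graphs of treewidth less than $\max\{12,2k\}$
(Theorem~\ref{thm:tw}). The only outside facts we use are the hardness of
\textsc{Clique} and basic properties of outerplanar graphs.

\item We complete the separation by recalling the algorithm for pathwidth
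(Theorem~\ref{thm:pw}). Here we follow \cite{BKLMO}, adding only that a short
elementary argument can replace \cite{DJW} if membership in FPT is all one
wants.

\item Under the Exponential Time Hypothesis (ETH), we exclude the running times
$F(\tw)\,n^{o(\tw^2)}$ and $2^{o(\pw^2)}n^{O(1)}$ (Theorem~\ref{thm:eth}). The
reduction of \cite{BKLMO} excludes $n^{o(\sqrt{\tw})}$, and the optimality of
both algorithms is posed there as an open problem. The separation does not
depend on this part.
\end{enumerate}

Three choices make the hardness proof short. First, all the logic is expressed
by one type of constraint, ``this set contains every color'', so it can be
verified before any graph is built. Second, we use about $2k\log n$ colors
instead of about $2\log n$. One vertex can then pass on the entire candidate
clique, and a single chain of constraints replaces the $k$ rows of gadgets and
the tests between them. Third, the constraints are themselves the vertices of a
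binomial tree, in their natural order. No proper induced subgraph of this tree
has the same Grundy number, which enforces all the constraints at once, and the
tree together with the chain is outerplanar, which bounds the treewidth.

\subparagraph*{Other related work}
Several of our ingredients are borrowed. The behavior of First-Fit on binomial
trees is classical \cite{HHB,GL}. Bonnet, Foucaud, Kim, and Sikora \cite{BFKS}
used a pruned binomial tree to impose many color requirements simultaneously,
and they reduced from \textsc{SAT} to exclude time
$2^{o(\tw\log\tw)}n^{O(1)}$ under the ETH. From \cite{BKLMO} we take the use of
pendant supports and the key idea behind the propagators: a vertex that must
see each color exactly once transmits a set of colors from one half of its
neighborhood to the other. Our supports are binomial trees with vertices blown
up into cliques. These are known examples of graphs with large Grundy number
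for their treewidth; see for instance \cite[Proposition~3.11]{KOY}. Describing
$k$ vertices by $k\log n$ Boolean variables is a standard device \cite{ADF}.
For the complexity of \grundy\ parameterized by the number of colors see
\cite{ABKS}, and for a recent improvement of the interval graph bound behind
\cite{DJW} see \cite{FM}.

\section{Definitions and Preliminaries}

We write $[i]=\{1,\ldots,i\}$, and refer to \cite{Cygan} for treewidth $\tw$,
pathwidth $\pw$, and the W[1]-hardness of \textsc{Clique} parameterized by the
size of the clique. Outerplanar graphs are closed under edge contraction and
have treewidth at most $2$ \cite{Bod}. In a colored graph, a vertex \emph{sees}
the colors of its neighbors.

\begin{definition}
A \emph{Grundy coloring} is a proper coloring with positive integers in which
every vertex of color $i$ sees all colors of $[i-1]$. The largest color that
occurs in a Grundy coloring of $G$ is $\Gamma(G)$. Given $G$ and $t$, the
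\grundy\ problem asks whether $\Gamma(G)\ge t$.
\end{definition}

We use two operations, both immediate from the definition. A Grundy coloring of
an induced subgraph can be \emph{extended} to the whole graph by running
First-Fit on the remaining vertices. A Grundy coloring $c$ can be \emph{cut} at
any integer $a\ge0$: the vertices of color at most $a$ induce a graph with
Grundy coloring $c$, and the others induce a graph with Grundy coloring $c-a$.

\section{W[1]-Hardness for Treewidth}\label{sec:tw}

We first express satisfiability as a covering problem (Lemma~\ref{lem:sat}) and
then turn that problem into a graph (Lemma~\ref{lem:graph}). The theorem
follows by applying both steps to a formula that describes a clique.

\begin{definition}[\cover]
An instance consists of a number $L$ of colors, finitely many \emph{elements},
each element $e$ having a \emph{cap} $\cp(e)\in[L]$, and a list
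$X_1,\ldots,X_M$ of sets of elements. A \emph{solution} gives every element $e$
a color $f(e)\in[\cp(e)]$ so that $f(X_i)=[L]$ for all $i$. The instance is
\emph{$b$-local} if, for each element, the sets containing it lie among $b$
consecutive sets of the list.
\end{definition}

\begin{lemma}\label{lem:sat}
From a CNF formula $\phi$ with $N$ variables and no empty clause, we can
construct in polynomial time a $4$-local instance of \cover\ with $L=2N$ that
has a solution if and only if $\phi$ is satisfiable.
\end{lemma}

\begin{proof}
Identify the $2N$ literals with the colors, and add the clause $x\vee\neg x$
for every variable $x$. Let $D_1,\ldots,D_m\subseteq[L]$ be all the clauses.
Then $\phi$ is satisfiable if and only if some set $S$ of exactly $N$ colors
meets every $D_j$.

We create the following disjoint groups of elements:
\begin{itemize}
\item $A_1,\ldots,A_{m+1}$ and $B_1,\ldots,B_m$, each with $N$ elements of cap
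$L$;
\item for $j\in[m]$, a \emph{palette} $Z_j=\{z_{j,1},\ldots,z_{j,L}\}$ with
$\cp(z_{j,a})=a$;
\item for $j\in[m]$, a set $J_j$ of $|D_j|-1$ \emph{jokers} of cap $L$.
\end{itemize}
For $j=1,\ldots,m$ in turn, we list the four sets
\begin{equation}\label{eq:sets}
Z_j,\qquad A_j\cup J_j\cup\{z_{j,a}: a\notin D_j\},\qquad A_j\cup B_j,\qquad
B_j\cup A_{j+1}.
\end{equation}
This list is $4$-local.

Let $f$ be a solution. In the first set only $z_{j,L}$ can have color $L$, then
only $z_{j,L-1}$ can have color $L-1$, and so on. Hence $f(z_{j,a})=a$. The
last two sets have exactly $L$ elements each, so no color repeats in them and
$f(A_j)=[L]\setminus f(B_j)=f(A_{j+1})$. Thus all the $A_j$ carry the same set
$S$ of $N$ colors. In the second set, the palette elements supply no color of
$D_j$, and there are too few jokers to supply all of them. So $S$ meets $D_j$.

Conversely, given $S$, color each $A_j$ with $S$, each $B_j$ with
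$[L]\setminus S$, and each $z_{j,a}$ with $a$. Color $J_j$ with all colors of
$D_j$ except one that belongs to $S$. This is a solution.
\end{proof}

All parts of our graph are obtained from the following trees.

\begin{definition}
The \emph{binomial tree} $T_h$ has $2^{h-1}$ vertices placed on a line, and its
root is the leftmost one. The tree $T_1$ is a single vertex. To obtain
$T_{h+1}$, put two copies of $T_h$ side by side and join their roots.
\end{definition}

\begin{proposition}\label{prop:tree}
For every $h\ge1$ the following hold.
\begin{enumerate}
\item[(i)] $T_h$ has a Grundy coloring with colors $[h]$ in which the root has
color $h$ and no vertex has two neighbors of the same color.
\item[(ii)] A forest with a Grundy coloring that uses color $h$ has at least
$2^{h-1}$ vertices.
\item[(iii)] Joining all pairs of consecutive vertices of $T_h$ gives an
outerplanar graph.
\end{enumerate}
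\end{proposition}

\begin{proof}
(i) To color $T_{h+1}$, color both copies of $T_h$ inductively and change the
color of the left root to $h+1$.

(ii) Let $Q(v)$ consist of $v$ and all vertices reachable from it along paths
of decreasing colors. If $v$ has color $i$, it has neighbors
$u_1,\ldots,u_{i-1}$ of colors $1,\ldots,i-1$. The sets $Q(u_a)$ avoid $v$, and
they are disjoint because there are no cycles. By induction,
$|Q(v)|\ge1+\sum_{a<i}2^{a-1}=2^{i-1}$.

(iii) Draw the tree edges as arcs above the line. The arc added to form
$T_{h+1}$ passes over the whole left copy and ends at the first vertex of the
right copy, so no arcs cross. Draw the remaining edges along the line. Every
vertex is then on the outer face.
\end{proof}

An element of cap $a$ will be a vertex that can take any color in $[a]$. The
root of $T_a$ would do, but this tree is too large. So would a vertex of the
clique $K_a$, but its treewidth is too large. We interpolate between the two.

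\begin{lemma}[Supports]\label{lem:support}
For all integers $a,w\ge1$ there is a rooted graph $R_{a,w}$ with at most
$w2^{a/w}$ vertices, treewidth less than $2w$, and maximum degree at most
$a-1$, such that for each $a'\in[a]$ some Grundy coloring with colors in $[a]$
gives the root color $a'$.
\end{lemma}

\begin{proof}
Color $T_{\lceil a/w\rceil}$ as in Proposition~\ref{prop:tree}(i). Replace each
vertex of color $i$ by a clique of $w$ vertices, colored $(i-1)w+1,\ldots,iw$,
and join the cliques of adjacent vertices completely. This graph meets the
bounds on size and treewidth. Its coloring is again a Grundy coloring in which
no vertex has two neighbors of the same color.

Let $R_{a,w}$ be the subgraph induced by the colors in $[a]$, rooted at a
vertex of color $a$. A vertex and its neighbors have distinct colors, so all
degrees are at most $a-1$. To give the root color $a'$, cut the coloring at
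$a-a'$, keep the upper part, and extend it. By the degree bound, no color
exceeds $a$.
\end{proof}

\begin{lemma}\label{lem:graph}
From a $b$-local instance of \cover\ with $L$ colors and an integer $w\ge1$, we
can construct a graph $G$ with $\tw(G)<\max\{3b,2w\}$ and an integer $t$, such
that the instance has a solution if and only if $\Gamma(G)\ge t$. The time
needed is polynomial in the size of the instance and in $w2^{(L+b)/w}$.
\end{lemma}

\begin{proof}
\textbf{Construction of $G$.}
We first pad the instance. Append sets, each made of $L$ new elements of cap
$L$, until $M=2^{h-1}$ for some $h\ge2$. Then raise the number of colors to
$L'=L+b$, and add to each set $b$ elements of its own, with caps
$L+1,\ldots,L'$. These $b$ elements are all needed for the $b$ new colors, and
they can supply them, so solvability is unchanged.

Let $T$ be a copy of $T_h$, with vertices $x_1,\ldots,x_M$ from left to right.
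For every element $e$ take a separate copy of $R_{\cp(e),w}$, called the
\emph{support} of $e$, and identify $e$ with its root. Join $x_i$ to all
elements of $X_i$. This is $G$, and we set $t=L'+h$.

An element either has cap at most $L$ and lies in at most $b$ sets, or has cap
at most $L'$ and lies in one set. By the degree bound of
Lemma~\ref{lem:support},
\begin{equation}\label{eq:deg}
\text{every vertex outside $T$ has degree at most $L'$ in $G$.}
\end{equation}

\textbf{Correctness.}
$\Rightarrow$) Given a solution $f$, color the support of each element $e$ by
Lemma~\ref{lem:support} so that $e$ gets $f(e)$. Color $T$ as in
Proposition~\ref{prop:tree}(i), adding $L'$ to every color. Each $x_i$ sees all
of $[L']$ on $X_i$, so this is a Grundy coloring of $G$. The root of $T$ has
color $t$.

$\Leftarrow$) Let $c$ be a Grundy coloring that uses color $t$, and let $U$ be
the set of vertices of color greater than $L'$. By \eqref{eq:deg}, a vertex of
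$U$ outside $T$ needs all its neighbors in order to see $[L']$, so it is
isolated in $G[U]$. Cut $c$ at $L'$ and discard these isolated vertices from
the upper part, where they have color $1<h$. What remains is a Grundy coloring
of the forest $T[U\cap V(T)]$ that uses color $h$. By
Proposition~\ref{prop:tree}(ii), this forest has at least $2^{h-1}$ vertices,
so it is all of $T$.

Hence no color of $[L']$ occurs on $T$, and each $x_i$ must see all these
colors on $X_i$. An element $e$ has at most $\cp(e)-1$ neighbors outside $T$,
so it cannot see all of $[\cp(e)]$, which gives $c(e)\le\cp(e)$. The
restriction of $c$ to the elements is therefore a solution.

\textbf{Small treewidth.}
Split $x_1,\ldots,x_M$ into blocks of $b$ consecutive vertices, the last block
possibly shorter. In the graph of Proposition~\ref{prop:tree}(iii), contract
every block. The result is outerplanar, so it has a tree decomposition with
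bags of size at most $3$. Expanding the blocks gives a tree decomposition of
$T$, with bags of size at most $3b$, in which any two consecutive blocks share
a bag.

By locality, an element $e$ has at most $b$ neighbors in $T$, and some bag
contains them all. Attach to that bag a new one, consisting of $e$ and these
neighbors. Then join the new bag to a bag containing $e$ in a decomposition of
the support of $e$ with bags of size at most $2w$. Doing this for all elements
gives the required decomposition of $G$.
\end{proof}

\begin{theorem}\label{thm:tw}
With the treewidth of the input graph as parameter, \grundy\ is W[1]-hard.
\end{theorem}

\begin{proof}
Let $(H,k)$ be an instance of \textsc{Clique} with $2\le k\le|V(H)|$. After
adding isolated vertices we may assume that $V(H)=\{0,1\}^\ell$, and we put
$n=2^\ell$. Take $k\ell$ Boolean variables, arranged in $k$ strings
$y_1,\ldots,y_k$ of length $\ell$. For all $i<j$ and every ordered pair $(u,v)$
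of equal or non-adjacent vertices, write the condition ``$y_i\ne u$ or
$y_j\ne v$''. This is one clause with $2\ell$ literals. The resulting formula
has at most $k^2n^2$ clauses, and it is satisfiable exactly when $H$ has a
clique of size $k$.

Apply Lemma~\ref{lem:sat}, and then Lemma~\ref{lem:graph} with $L=2k\ell$,
$b=4$, and $w=k$. Since $w2^{(L+b)/w}\le4kn^2$, we obtain in polynomial time an
equivalent instance of \grundy\ whose treewidth is less than $\max\{12,2k\}$.
\end{proof}

\section{FPT for pathwidth}\label{sec:pw}

As in \cite{BKLMO}, the other half of the separation comes from bounding the
Grundy number and running a known algorithm. See \cite{BFKS} for this form of
its running time.

\begin{lemma}[\cite{TP}]\label{lem:tp}
The Grundy number of an $n$-vertex graph $G$ is computable in time
$2^{O(\tw(G)\cdot\Gamma(G))}n^{O(1)}$.
\end{lemma}

Any bound on $\Gamma$ in terms of pathwidth now suffices. The next one is
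weaker than that of \cite{DJW}, and we claim no novelty for it. We include it
because its proof is short.

\begin{lemma}\label{lem:nested}
If $p=\pw(G)+1$, then $\Gamma(G)\le p(2p-1)$.
\end{lemma}

\begin{proof}
Fix a Grundy coloring $c$ and a path decomposition with bags of size at most
$p$. Let $I(v)$ be the interval of bags containing $v$. The first and last bags
of $I(v)$ contain at most $2p-2$ neighbors of $v$, and every other neighbor $u$
has $I(u)\subseteq I(v)$. So if $c(v)>2p-1$, some neighbor $u$ satisfies
$I(u)\subseteq I(v)$ and $c(v)-(2p-1)\le c(u)<c(v)$. Starting from a color
greater than $p(2p-1)$, we could take this step $p$ times. We would get $p+1$
distinct vertices with nested intervals, and hence a bag of size $p+1$.
\end{proof}

\begin{theorem}[\cite{BKLMO}]\label{thm:pw}
With pathwidth as parameter, \grundy\ is FPT. More precisely, time
$2^{O(\pw^2)}n^{O(1)}$ suffices.
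\end{theorem}

\begin{proof}
As $\tw\le\pw$, Lemmas~\ref{lem:tp} and~\ref{lem:nested} give time
$2^{O(\pw^3)}n^{O(1)}$. For the stated exponent, replace Lemma~\ref{lem:nested}
by the bound $\Gamma(G)\le8(\pw(G)+1)$ of \cite{DJW}.
\end{proof}

Lemma~\ref{lem:nested} also shows why the reduction of Theorem~\ref{thm:tw}
fails for pathwidth. Its supports reach Grundy number $2k\log_2 n$, so their
pathwidth is not bounded by any function of $k$.

\section{Tight Bounds under the ETH}\label{sec:eth}

The ETH \cite{IP} asserts that, for some $\delta>0$, \textsc{3-SAT} with $N$
variables cannot be solved in time $O(2^{\delta N})$. To obtain tight bounds we
run $w$ copies of the list \eqref{eq:sets} side by side, all with the same
colors. Lemma~\ref{lem:graph} needs no change.

\begin{lemma}\label{lem:rows}
From a CNF formula $\phi$ with $N$ variables and an integer $w\ge1$, we can
construct, in time polynomial in $|\phi|$ and $w$, an $(8w+2)$-local instance
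of \cover\ with $L=2\lceil N/w\rceil+1$ that has a solution if and only if
$\phi$ is satisfiable.
\end{lemma}

\begin{proof}
Let $g=\lceil N/w\rceil$. Adding unused variables if necessary, split the
variables into $w$ groups of size $g$. Identify the literals of each group with
$[2g]$, so that the color $L=2g+1$ is spare. Add all clauses $x\vee\neg x$. Let
$D^i_j\subseteq[2g]$ be the possibly empty set of literals from group $i$ in
clause $j$. Then $\phi$ is satisfiable if and only if there are sets
$S^1,\ldots,S^w\subseteq[L]$ of size $g$ such that, for every $j$, some $S^i$
meets $D^i_j$.

For each group $i$, build the sets \eqref{eq:sets} on new elements marked with
a superscript $i$. We now take $|A^i_j|=g$, $|B^i_j|=g+1$, and
$|J^i_j|=|D^i_j|$, so there is one joker more than before. For each $j$ add the
set
\[
Y_j=J^1_j\cup\cdots\cup J^w_j\cup\{z^1_{j,a}:a<L\}.
\]
List the sets by increasing $j$. Each value of $j$ contributes $4w+1$ sets, and
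each element occurs for at most two consecutive values. The instance is
therefore $(8w+2)$-local.

In a solution $f$ we have, as before, that $f(z^i_{j,a})=a$ and that
$S^i=f(A^i_j)$ is a set of $g$ colors independent of $j$. The set $Y_j$ forces
a joker of some $J^i_j$ to take the spare color. The other jokers of $J^i_j$
cannot supply all of $D^i_j$, so $S^i$ meets $D^i_j$.

Conversely, given the sets $S^i$, color the palettes and the sets $A^i_j,B^i_j$
as before, and color $J^i_j$ with $D^i_j$. For each $j$, choose $i$ and
$a\in S^i\cap D^i_j$, and recolor the joker of color $a$ in $J^i_j$ with $L$.
This is a solution.
\end{proof}

\begin{theorem}\label{thm:eth}
Under the ETH, \grundy\ on $n$-vertex graphs cannot be solved in time
$F(\tw)\,n^{o(\tw^2)}$ for any function $F$, nor in time
$2^{o(\pw^2)}n^{O(1)}$.
\end{theorem}

\begin{proof}
Take a 3-CNF formula with $N$ variables and, after removing repetitions,
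$O(N^3)$ clauses. Apply Lemmas~\ref{lem:rows} and~\ref{lem:graph} with the same
$w$. Here $b=8w+2$, so
\[
(L+b)/w\le 2N/w^2+13\qquad\text{and}\qquad\tw(G)<30w.
\]

\textbf{Treewidth.}
Suppose that time $F(\tw)\,n^{\gamma(\tw)}$ suffices, where
$\gamma(\tau)=o(\tau^2)$. We may assume that $F$ and $\gamma$ are
non-decreasing and at least $1$. For each fixed $w$, the time to build $G$, and
so its size, is at most $2^{CN/w^2}N^{O(1)}$, with $C$ independent of $w$. We
can thus decide the formula in time $2^{C\gamma(30w)N/w^2}N^{O(1)}$. Since
$\gamma(30w)/w^2\to0$, a large enough constant $w$ contradicts the ETH.

\textbf{Pathwidth.}
Take $w=\lceil\sqrt N\rceil$. Then $G$ is built in polynomial time, every
support has $O(w)$ vertices, and $h=O(\log N)$. For $i\in[M]$, let $P_i$
consist of the vertices $x_j$ with $i\le j<i+b$, together with the left
endpoints of all edges $x_jx_{j'}$ of $T$ with $j<i\le j'$. There are at most
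$h-1$ such edges, by induction on $h$. So $P_1,\ldots,P_M$ is a path
decomposition of $T$ with bags of size less than $b+h$.

For each element $e$, let $X_i$ be the first set containing it, and insert next
to $P_i$ a bag consisting of $P_i$ and the whole support of $e$. By locality,
this gives a path decomposition of $G$. Its width is $O(b+h+w)=O(\sqrt N)$, so
an algorithm running in time $2^{o(\pw^2)}n^{O(1)}$ would decide the formula in
time $2^{o(N)}$.
\end{proof}

\section{Conclusions}

The hardness of \grundy\ for treewidth needs only one type of constraint and
one type of gadget. The reduction also accounts for both exponents. A separator
with $w$ vertices can carry on the order of $w\Gamma$ bits, and $\Gamma$ can be
of order $w\log n$ when $w$ is the treewidth, but only of order $w$ when it is
the pathwidth. Our graphs contain many disjoint cycles, so they do not address
the question of \cite{BKLMO} about the parameter feedback vertex set.

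\end{document}
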